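\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\date{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\sc Exit times and the analyticity of Markov semigroups}

\vspace*{0.4cm}

{\small
{\bf Abstract.}
We give a necessary and sufficient condition for the transition semigroup of a Markov process
to be analytic in the uniform norm or, in the symmetric case, in $L^1$: the variance of every
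exit time with mean at most $1$ must be at least a fixed multiple of the square of that mean.
It follows that analyticity survives every time change with a measurable rate bounded away from
zero and infinity. For chains on trees, bounded analyticity is equivalent to a bound on the product
of the first Dirichlet eigenvalue and the mean exit time. We also construct two smooth comparable
diffusion matrices of which exactly one generates an analytic semigroup in $L^1$.
The proofs use a solution of the resolvent equation as a clock for the process.
}

\section{Introduction}

This paper is about the regularity in time of the transition semigroup
$$
P_tf(x)=\EE_xf(X_t)
$$
of a Markov process $X$. The model case is the diffusion generated by
\begin{equation}\label{op}
L=a^{ij}\partial_{x_i}\partial_{x_j}+b^i\partial_{x_i}
\end{equation}
on an open subset of $\RR^d$, but jumps and killing are allowed.
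We write $\|\cdot\|$ for the operator norm on bounded functions, so the norm of a kernel $Q$ is
the supremum over $x$ of the total variation of $Q(x,\cdot)$. The semigroup is called
\emph{analytic} if $t\mapsto P_t$ extends to a sector $|\arg t|<\alpha$ as a function that is
holomorphic in this norm and bounded on bounded sets. It is called \emph{bounded analytic} if
the extension is bounded on a whole sector. For Feller semigroups these are the usual notions
on the space $C_0$. For symmetric semigroups with transition densities they are the usual notions
on $L^1$. In terms of the Fokker--Planck--Kolmogorov equation, analyticity means that
the total variation of $\partial_tP_t(x,\cdot)$ is at most $M/t$ for $0<t\le1$, uniformly in~$x$.

By a theorem of Stein \cite{Stein}, a symmetric Markov semigroup is analytic in $L^p$ for
$1<p<\infty$. At the endpoints there is no such theorem, and research has gone in three directions:

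1) sufficient conditions for analyticity,

2) examples in which it fails,

3) perturbations that preserve it.

Stewart \cite{Stewart} proved analyticity in the uniform norm for elliptic operators with
bounded uniformly continuous coefficients. Arendt and Batty \cite{AB} treated the Dirichlet
Laplacian on an arbitrary open set. Ouhabaz \cite{Ouh} and Davies \cite{Dav} derived analyticity
in $L^1$ from Gaussian heat kernel bounds. Degenerate operators have needed separate arguments,
even on an interval (see \cite{Met}). On the other hand, analyticity fails for the
Ornstein--Uhlenbeck operator and for other operators with unbounded drift \cite{MP}, for the
Neumann Laplacian on some planar domains \cite{Kun}, and in an example of Voigt with a
degenerate diffusion matrix (see \cite[\S4]{Per}). Recently Perelmuter \cite{Per} showed that it can fail
for ${\rm div}(A\nabla)$ with a smooth matrix $A\ge I$. He remarked that he could not produce
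analytic and non-analytic examples with the same growth of $A$ at infinity. The abstract criteria of
Kato \cite{Kato} and Beurling \cite{Beu} are stated through polynomials in $P_t$, so they
presuppose information about the semigroup itself. As for perturbations, Gl\"uck \cite{Glu} proved that a positive
$C_0$-semigroup dominated by an analytic one is analytic. Dorroh \cite{Dor} showed that
multiplying a generator by a continuous function, bounded away from zero and infinity, gives a
generator again. Analyticity of the new semigroup for measurable multipliers was obtained for elliptic
operators by means of heat kernel bounds \cite{DO}, \cite{MN}.
As far as we know, these works leave the following questions unanswered.

$\bullet$ Which property of a Markov process is equivalent to the analyticity of its semigroup?
Can it be expressed through stationary boundary value problems?

$\bullet$ If $L$ generates an analytic Markov semigroup and $a$ is a measurable function
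bounded away from zero and infinity, does $aL$ also generate one?

$\bullet$ For ${\rm div}(A\nabla)$, does the size of $A$ decide analyticity in $L^1$?

We answer all three. Let $\tau_D$ denote the exit time from a set $D$.

(i) The semigroup is bounded analytic if and only if
\begin{equation}\label{main}
\Var_x\tau_D\ge c\,(\EE_x\tau_D)^2
\end{equation}
with one constant $c>0$ for all finely open sets $D$ and all $x\in D$ with $\EE_x\tau_D<\infty$.
It is analytic if and only if this holds whenever $\EE_x\tau_D\le1$ (Theorem~\ref{thmain}).
Symmetry, continuity of paths and heat kernel bounds are not assumed. For the operator
\eqref{op} the criterion is a pointwise inequality between the solutions of two Dirichlet problems
(Corollary~\ref{corell}). For chains on trees it becomes a bound on the product of the first
Dirichlet eigenvalue and the mean exit time (Theorem~\ref{thtree}).

(ii) The answer to the second question is positive for every Borel right process
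(Theorem~\ref{thtime}).

(iii) The answer to the third question is negative, even for smooth matrices $A\ge I$ that are
comparable at every point (Theorem~\ref{thinst}). This supplies the examples sought in \cite{Per}.

Our method says nothing about the optimal angle of analyticity.

The main step is a change of variable. If the resolvent is large near the imaginary axis,
we take a nearly extremal solution $f$ of the resolvent equation and show that the argument of
$f(X_t)$ is almost proportional to $t$. The exit time from a set defined through $f$ is then
almost deterministic. Approximate eigenfunctions are the usual tool for disproving analyticity
(see \cite{Per}), and their interplay with positivity, familiar from Perron--Frobenius theory, also
underlies \cite{Glu}. The results have relatives in the theory of mixing times. Ding,
Lubetzky and Peres \cite{DLP} and Basu, Hermon and Peres \cite{BHP} connected the cutoff
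phenomenon with concentration of hitting times, and our variance estimate on trees is modelled on
theirs. Upper bounds for the probability of a hit at a given time were studied in \cite{NPZ}.

The clock is constructed in \S2. The criteria are proved in \S3, and \S4 deals with perturbations.

\section{A clock function}

The idea is easiest to see for an exact eigenfunction. Suppose that $Lf=if$, $|f|\le1$ and
$f(x)=1$. Then $e^{-it}f(X_t)$ is a martingale in the closed unit disc that starts at the boundary
point $1$, so it is constant. Thus $f(X_t)=e^{it}$, and the process leaves the set $\{\re f>1/2\}$
exactly at time $\pi/3$. We need a stable version of this observation.

The first of the following conditions is assumed throughout. The second is used only where stated.

\smallskip
{\bf H.} $X$ is a Borel right process on a Lusin metric space $E$, with lifetime $\zeta$
(see \cite{Sharpe}). Functions are set equal to zero at the cemetery point.

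\smallskip
{\bf F.} $E$ is locally compact, and the resolvent of $X$ maps compactly supported continuous
functions to continuous functions.

\smallskip
Both conditions hold for Feller processes and for minimal Markov chains on countable sets.
They also hold for the minimal diffusion generated by \eqref{op} when the coefficients are locally
H\"older continuous and $(a^{ij})$ is positive definite.

We call a set $D\subset E$ \emph{admissible} if it is nearly Borel and finely open.
All open sets are admissible. For such $D$ and $\re z>0$ put
$$
\tau_D=\inf\{t\ge0\colon X_t\notin D\},\qquad
P^D_th(x)=\EE_x[h(X_t);\,t<\tau_D],
$$
$$
R^D_z=\int_0^\infty e^{-zt}P^D_t\,dt .
$$
Then $\tau_D\le\zeta$, $P^E_t=P_t$ and $\|R^D_z\|\le1/\re z$.

Recall that bounded $1$-excessive functions are nearly Borel, finely continuous and almost surely
right continuous along the paths (see \cite[Ch.~II]{BG}, \cite{Sharpe}). Let $h$ be bounded and
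universally measurable. By Dynkin's formula, the real and imaginary parts of $R^D_1h$ agree on $D$
with differences of such functions. The same is true of
$$
R^D_zh=R^D_1\bigl(h+(1-z)R^D_zh\bigr).
$$
Hence, for $f=R^D_zh$, the process $f(X_t)1_{\{t<\tau_D\}}$ is right continuous, and
$D\cap f^{-1}(O)$ is admissible for every open set $O\subset\mathbb{C}$.

\begin{proposition}\label{clock}
There is an absolute constant $C_0$ with the following property. Let $D$ be admissible,
$z=\gamma+i\theta$ with $\gamma>0$, and $0<\eta\le1/2$. Suppose that
$$
K:=|\theta|\,\|R^D_z\|\ge4/\eta .
$$
Then there are an admissible set $U\subset D$ and a point $x\in U$ such that
\begin{equation}\label{c1}
\EE_x\bigl(|\theta|\tau_U-\pi/3\bigr)^2\le\frac{C_0}{K\eta^2},
\end{equation}
\begin{equation}\label{c2}
\sup_{y\in U}\PP_y\bigl(|\theta|\tau_U>\pi\bigr)\le2\eta+\frac{4\pi}{K}.
\end{equation}
If {\bf F} holds and $D=E$, then $U$ can be taken open.
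\end{proposition}

\begin{proof}
After complex conjugation and a linear change of time we may assume that $\theta=1$.
Put $\kappa=1/K$. Then $\gamma\le\kappa\le\eta/4\le1/8$. Choose a function $h$ and a point
$x\in D$ so that $f=R^D_zh$ satisfies
$$
|h|\le\kappa,\qquad |f|\le1,\qquad f(x)\in[1-\kappa,1].
$$
If {\bf F} holds and $D=E$, we take $h$ continuous with compact support, and then $f$ is continuous.
Set
$$
F_t=f(X_t)1_{\{t<\tau_D\}},\qquad Z_t=e^{-it}F_t .
$$
By the Markov property, $e^{-zt}F_t+\int_0^{t\wedge\tau_D}e^{-zs}h(X_s)\,ds$ is a martingale
under every $\PP_y$. Integration by parts shows that so are
\begin{equation}\label{mart}
F_t-\int_0^{t\wedge\tau_D}(zf-h)(X_s)\,ds,\qquad
Z_t-\int_0^{t\wedge\tau_D}e^{-is}(\gamma f-h)(X_s)\,ds .
\end{equation}
Note that $|\gamma f-h|\le2\kappa$. Define
$$
O=\{w\in\mathbb{C}\colon \re w>1/2,\ |w|>1-\eta\},\qquad U=D\cap f^{-1}(O),\qquad \tau=\tau_U .
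$$
Then $U$ is admissible, $x\in U$ and $\tau=\inf\{t\colon F_t\notin O\}$. By right continuity,
$F_\tau\notin O$ when $\tau<\infty$.

On $U$ we have $\im(zf-h)\ge\re f-2\kappa\ge1/4$. Stopping the imaginary part of the first
martingale in \eqref{mart} gives $\EE_y\tau\le8$ for all $y$. By the Markov property,
\begin{equation}\label{mom}
\EE_y\tau^2=2\EE_y\int_0^\tau\EE_{X_s}\tau\,ds\le128 .
\end{equation}

The second martingale in \eqref{mart} differs from $Z_t$ by at most $2\pi\kappa$ on $[0,\pi]$.
Since $|Z_\pi|\le1$, this gives
$$
\EE_x|Z_\pi-1|^2\le2-2\re\EE_xZ_\pi\le(2+4\pi)\kappa .
$$
Doob's inequality now yields, with an absolute constant $C$,
\begin{equation}\label{doob}
\EE_x\Delta^2\le C\kappa,\qquad\hbox{where}\quad
\Delta=\sup_{t\le\pi}|Z_t-1|=\sup_{t\le\pi}|F_t-e^{it}| .
\end{equation}
We claim that
\begin{equation}\label{path}
|\tau\wedge\pi-\pi/3|\le3\Delta/\eta .
\end{equation}
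This is clear if $\Delta\ge\eta$. Let $\Delta<\eta$, so that $|F_t|>1-\eta$ on $[0,\pi]$.
If $\tau<\pi/3$, then $\re F_\tau\le1/2$, and hence $\cos\tau-1/2\le\Delta$.
If $\tau>\pi/3$, then $\re F_t>1/2$, and hence $1/2-\cos t\le\Delta$, for all
$t\in(\pi/3,\tau\wedge\pi)$. In both cases \eqref{path} follows from the inequality
$|\cos t-1/2|\ge|t-\pi/3|/3$, which holds on $[0,\pi]$.

By \eqref{doob} and \eqref{path}, both $\EE_x(\tau\wedge\pi-\pi/3)^2$ and $\PP_x(\tau>\pi)$ are at
most $C'\kappa/\eta^2$ with an absolute constant $C'$. By \eqref{mom} and the Markov property,
$$
\EE_x\bigl((\tau-\pi)^+\bigr)^2\le128\,\PP_x(\tau>\pi).
$$
This proves \eqref{c1}.

Finally, let $y\in U$ and write $f(y)=\rho e^{i\varphi}$, where $\rho>1-\eta$ and $|\varphi|<\pi/3$.
The second martingale in \eqref{mart} gives
$$
\EE_y\re(e^{-i\varphi}Z_\pi)\ge1-\eta-2\pi\kappa .
$$
On $\{\tau>\pi\}$ we have $Z_\pi=-F_\pi$ with $|\arg F_\pi|<\pi/3$, so that
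$\re(e^{-i\varphi}Z_\pi)\le1/2$. The left-hand side above is therefore at most
$1-\PP_y(\tau>\pi)/2$, and \eqref{c2} follows.
\end{proof}

The passage from the resolvent to the semigroup is classical. We include it because our semigroups
need not be strongly continuous and the constants must be uniform.

\begin{lemma}\label{res}
Let $\omega\ge0$ and let $D$ be admissible. Suppose that $|\im z|\,\|R^D_z\|\le K$ whenever
$\re z>0$ and $|\im z|\ge\omega$. Then $P^D_t$ extends holomorphically to a sector
$|\arg t|<\alpha$, on which $\|P^D_t\|\le Ce^{\omega\re t}$. The numbers $\alpha>0$ and $C$ depend
only on $K$.
\end{lemma}

\begin{proof}
Put $G_z=R^D_{z+\omega}$. Since also $\|G_z\|\le1/(\re z+\omega)$, we have $\|zG_z\|\le1+K$ for
$\re z>0$. We work in the Banach algebra of bounded complex kernels. The resolvent identity and the
Neumann series extend $G_z$ holomorphically to a sector $|\arg z|<\pi/2+2\alpha$, with a bound for
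$\|zG_z\|$. The opening and the bound depend only on $K$. Let $\Gamma$ be the usual contour in this
sector and set
$$
Q_t=\frac1{2\pi i}\int_\Gamma e^{zt}G_z\,dz .
$$
This function is holomorphic and bounded by a constant $C(K)$ for $|\arg t|<\alpha$, and its Laplace
transform is $G_z$ (see \cite[Theorem 2.6.1]{ABHN}). If $h$ is bounded and continuous, then
$t\mapsto e^{-\omega t}P^D_th(x)$ is right continuous and has the same Laplace transform as
$Q_th(x)$. So these two functions coincide for all $t>0$. Bounded continuous functions determine
measures, and hence $Q_t=e^{-\omega t}P^D_t$.
\end{proof}

\section{Criteria for analyticity}

We first prove the general criterion and write it out for elliptic operators. We then turn to
conditions involving the first eigenvalue.

Let $0<T\le\infty$. To treat short and long times together, we call $(P_t)$
\emph{$T$-analytic} if it extends holomorphically to a sector and the extension is bounded for
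$|t|<2T$. By the semigroup law, this means analytic if $T<\infty$, whatever the value of $T$.
For $T=\infty$ it means bounded analytic, and we then put $1/T=0$.

\begin{theorem}\label{thmain}
The following conditions are equivalent. In {\rm(c)--(g)} the set $D$ is an arbitrary admissible
set, $x$ is an arbitrary point of $D$, and the constants do not depend on $D$ or $x$.

{\rm(a)} $(P_t)$ is $T$-analytic.

{\rm(b)} $\|P_t-P_s\|\le M\ln(t/s)$ for some $M$ and all $0<s<t\le T$.

{\rm(c)} There is $V$ such that $(\EE_x\tau_D)^2\le V\Var_x\tau_D$ whenever $\EE_x\tau_D$ is finite
and at most~$T$.

{\rm(d)} There are $\alpha>0$ and $C$ such that $P^D_t$ extends holomorphically to the sector
$|\arg t|<\alpha$ and satisfies $\|P^D_t\|\le Ce^{2\re t/T}$ there.

{\rm(e)} $\PP_x(s\le\tau_D\le t)\le C\ln(t/s)$ for some $C$ and all $0<s<t\le2T$.

{\rm(f)} For every $\Lambda>1$ there is $\varepsilon>0$ such that
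\begin{equation}\label{window}
\PP_x(t\le\tau_D\le\Lambda t)\le1-\varepsilon\qquad\hbox{for all } 0<t\le T .
\end{equation}

{\rm(g)} Inequality \eqref{window} holds for some $\Lambda>1$ and $\varepsilon>0$.

\noindent
The constants in each condition can be bounded in terms of those in any other, independently of the
process. If {\bf F} holds, it is enough to verify {\rm(c)} or {\rm(g)} for open sets.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Cauchy's estimate gives $\|\partial_tP_t\|\le M/t$ for $t\le T$.

(b)$\Rightarrow$(c). Let $\mu=\EE_x\tau_D\le T$ be finite. Let $\sigma$ be any number with
$0<\sigma\le\mu/12$ and $\sigma^2\ge\Var_x\tau_D$. Put
$$
s=\mu/2,\qquad t=s+4\sigma,\qquad v=P^D_{s-2\sigma}1 .
$$
Then $0\le v\le1$ and $t\le\mu-2\sigma$. By Chebyshev's inequality,
$$
P_sv(x)\ge P^D_sv(x)=\PP_x(\tau_D>\mu-2\sigma)\ge3/4,
$$
$$
P_tv(x)\le P^D_tv(x)+\PP_x(\tau_D\le t)=\PP_x(\tau_D>\mu+2\sigma)+\PP_x(\tau_D\le t)\le1/4 .
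$$
Hence $1/2\le M\ln(t/s)\le8M\sigma/\mu$. So (c) holds with $V=(12+16M)^2$.

(c)$\Rightarrow$(d). Let $z=\gamma+i\theta$ with $\gamma>0$ and $|\theta|\ge2/T$, and put
$K=|\theta|\,\|R^D_z\|$. Suppose that $K\ge\max(8,16C_0)$, and apply Proposition~\ref{clock} with
$\eta=1/2$. By \eqref{c1},
$$
1/2\le|\theta|\,\EE_x\tau_U\le2,\qquad \theta^2\Var_x\tau_U\le4C_0/K .
$$
In particular $\EE_x\tau_U\le T$, and (c) gives $K\le16C_0V$. Thus in all cases
$$
K\le\max(8,16C_0,16C_0V),
$$
and Lemma~\ref{res} applies with $\omega=2/T$.

(d)$\Rightarrow$(a). Take $D=E$.

(d)$\Rightarrow$(e). Apply Cauchy's estimate to $P^D_t1(x)=\PP_x(\tau_D>t)$.

(d)$\Rightarrow$(f). Fix $\Lambda>1$. Consider the functions $S$ that are holomorphic in the sector
$|\arg u|<\alpha$ and satisfy $|S(u)|\le Ce^{2\re u}$. They form a compact family for locally
uniform convergence. No member of it equals $1$ on $(0,1)$ and $0$ on $(\Lambda,\infty)$.
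So there is $\varepsilon=\varepsilon(\alpha,C,\Lambda)>0$ such that no member satisfies both
$|S-1|\le\varepsilon$ on $(0,1)$ and $|S|\le\varepsilon$ on $(\Lambda,\infty)$.
For $t\le T$ the function $S(u)=P^D_{tu}1(x)$ belongs to the family. It would satisfy both
inequalities if \eqref{window} failed.

Clearly (f) implies (g). So does (e), with $\Lambda$ close to $1$.

(g)$\Rightarrow$(c). Let $\mu=\EE_x\tau_D\le T$ be finite and take $t=\mu/\sqrt\Lambda$ in
\eqref{window}. Then $|\tau_D-\mu|\ge\mu(1-\Lambda^{-1/2})$ with probability at least $\varepsilon$.
Hence $\Var_x\tau_D\ge\varepsilon(1-\Lambda^{-1/2})^2\mu^2$.

Finally, assume {\bf F}. The implication (g)$\Rightarrow$(c) was proved for each set separately.
For $D=E$, the proof of (c)$\Rightarrow$(d) uses only open sets $U$. So (c) or (g) for open sets
implies~(a).
\end{proof}

For $C_0$-semigroups, the analyticity of each killed semigroup in (d) is also a case of the theorem
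of Gl\"uck \cite{Glu}.

\begin{remark}\label{remsym}
Suppose that $(P_t)$ is symmetric with respect to a $\sigma$-finite measure $m$ and that
$P_t(x,\cdot)\ll m$ for all $t>0$ and all $x$. Real linear combinations of the operators $P_t$ have the
same norms in $L^1(m)$ and in $L^\infty(m)$, and these norms do not exceed $\|\cdot\|$.
In the other direction, for $0<\delta<s<t$,
$$
\|P_t-P_s\|=\|P_\delta(P_{t-\delta}-P_{s-\delta})\|\le\|P_{t-\delta}-P_{s-\delta}\|_{L^\infty(m)\to L^\infty(m)} .
$$
Letting $\delta\to0$, we see that the bound $M/t$ for the derivative in $L^1(m)$ implies (b).
Conversely, (a) implies this bound. So Theorem~\ref{thmain} characterizes analyticity and bounded
analyticity in $L^1(m)$.
\end{remark}

For diffusions the criterion involves only elliptic equations.

\begin{corollary}\label{corell}
Let the operator \eqref{op} on an open set $\Omega\subset\RR^d$ have locally H\"older coefficients
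and a positive definite matrix $(a^{ij})$. For a smooth open set $D\Subset\Omega$, let $u_D$ and
$w_D$ solve
$$
Lu_D=-1,\quad Lw_D=-u_D\quad\hbox{in } D,\qquad u_D=w_D=0\quad\hbox{on }\partial D .
$$
The semigroup of the minimal diffusion is $T$-analytic if and only if there is $c>0$ such that,
for all such $D$,
$$
2w_D\ge(1+c)\,u_D^2\qquad\hbox{on the set } \{u_D\le T\}.
$$
\end{corollary}

\begin{proof}
We have $u_D(x)=\EE_x\tau_D$ and $2w_D(x)=\EE_x\tau_D^2$. So the inequality is condition (c) for
smooth relatively compact sets. Every open set $U\subset\Omega$ is an increasing union of such sets
$D_n$, and $\tau_{D_n}\uparrow\tau_U$. By monotone convergence the inequality passes to $U$.
Since {\bf F} holds, this suffices.
\end{proof}

For an admissible set $D$ put
$$
\lambda(D)=\sup_{t>0}\Bigl(-\frac1t\ln\|P^D_t\|\Bigr)\in[0,\infty].
$$
This is the exponential rate at which $\|P^D_t\|$ decays. For a symmetric process, interpolation shows
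that $\lambda(D)$ does not exceed the bottom $\lambda_1(D)$ of the Dirichlet spectrum in $L^2$.
For a finite set of states of a reversible chain the two numbers are equal.
Upper bounds for the product $\lambda_1(D)\EE_x\tau_D$ are known for Brownian motion \cite{BC} and
for semigroups with Gaussian bounds \cite{Vogt}. The next result shows that such a bound by itself
implies analyticity.

\begin{theorem}\label{thprod}
Suppose that there is $\Theta<\infty$ such that $\lambda(D)\,\EE_x\tau_D\le\Theta$ for all
admissible $D$ and all $x\in D$ for which $\EE_x\tau_D$ is finite and at most $T$.
Then $(P_t)$ is $T$-analytic. If {\bf F} holds, open sets suffice.
\end{theorem}

\begin{proof}
Let $z=\gamma+i\theta$ with $\gamma>0$ and $|\theta|\ge2/T$, and put $K=|\theta|\,\|R^E_z\|$.
If $K$ exceeds a suitable absolute constant, Proposition~\ref{clock} applies with $\eta=K^{-1/4}$
and gives
$$
1/2\le|\theta|\,\EE_x\tau_U\le2,\qquad \|P^U_{\pi/|\theta|}\|\le15K^{-1/4}.
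$$
Thus $\EE_x\tau_U\le T$ and $\lambda(U)\ge\pi^{-1}|\theta|\ln(K^{1/4}/15)$.
It follows that $K\le15^4e^{8\pi\Theta}$, and Lemma~\ref{res} completes the proof.
\end{proof}

On trees this condition is also necessary. Let $E$ be the vertex set of a countable tree.
Let $X$ be the minimal chain with jump rates $q(x,y)$ and arbitrary nonnegative killing rates.
We assume that $q(x,y)>0$ exactly when $x$ and $y$ are adjacent and that the total rate at each
vertex is finite. Such a chain is reversible with respect to some measure $m$.

\begin{theorem}\label{thtree}
The semigroup of a chain on a tree is bounded analytic in $\ell^1(m)$ if and only if
\begin{equation}\label{tree}
\sup_D\ \lambda_1(D)\max_{x\in D}\EE_x\tau_D<\infty,
\end{equation}
where $D$ runs over the finite subtrees with $\lambda_1(D)>0$. It is analytic if and only if
\eqref{tree} holds after $1$ is added to all killing rates.
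\end{theorem}

\begin{proof}
The second assertion follows from the first, because $(P_t)$ is analytic exactly when
$(e^{-t}P_t)$ is bounded analytic.

Assume \eqref{tree}, and let $x\in U\subset E$ with $\EE_x\tau_U<\infty$. Exhaust the component of
$x$ in $U$ by finite subtrees $D_n\ni x$. Then $\tau_{D_n}\uparrow\tau_U$ almost surely under $\PP_x$,
and $\lambda(U)\le\lambda_1(D_n)$. Moreover $\lambda_1(D_n)>0$, since $\EE_x\tau_{D_n}<\infty$.
So Theorem~\ref{thprod} applies with $T=\infty$.

Conversely, let $(P_t)$ be bounded analytic. By condition (d) and Cauchy's estimate, there is $M$
such that for all $D$
\begin{equation}\label{lipD}
\|P^D_t-P^D_s\|\le M\ln(t/s),\qquad 0<s<t .
\end{equation}
Fix a finite subtree $D$ with $\lambda=\lambda_1(D)>0$. Let $\mu=\max_y\EE_y\tau_D$ be attained at
$x$. Let $(\xi,Y)$ be a random element of $(0,\infty)\times D$ with distribution
$\mu^{-1}P^D_t(x,y)\,dt$. The density of $\xi$ is at most $1/\mu$, and
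$$
\EE\xi=\mu^{-1}\sum_{y\in D}R^D_0(x,y)\,\EE_y\tau_D\le\mu .
$$

We show that $Y$ almost determines $\xi$ when $\lambda\mu$ is large.
Let $x=x_0,x_1,\dots,x_n=y$ be the simple path from $x$ to $y$, and put $D_0=D$ and
$D_k=D\setminus\{x_0,\dots,x_{k-1}\}$. Since the graph is a tree, decomposition at the last visits
to $x_0,\dots,x_{n-1}$ gives
$$
R^D_z(x,y)=R^{D_0}_z(x_0,x_0)\prod_{k=1}^nq(x_{k-1},x_k)\,R^{D_k}_z(x_k,x_k),\qquad z\ge0 .
$$
By reversibility and the spectral theorem,
$$
R^{D_k}_z(x_k,x_k)=\int\frac{\nu_k(dr)}{z+r},
$$
where $\nu_k$ is a positive measure carried by $[\lambda_1(D_k),\infty)\subset[\lambda,\infty)$.
The conditional Laplace transform of $\xi$ given $Y=y$ is $R^D_z(x,y)/R^D_0(x,y)$.
So, given $Y$, the variable $\xi$ is distributed as a sum of independent variables, each a mixture of
exponential variables with rates at least $\lambda$. The second moment of such a mixture is at most
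$2/\lambda$ times its mean. Writing $\varphi(Y)=\EE(\xi\mid Y)$, we obtain
$$
\EE\bigl(\xi-\varphi(Y)\bigr)^2\le\frac2\lambda\,\EE\xi\le\sigma^2,\qquad\hbox{where}\quad
\sigma^2=\frac{2\mu}\lambda .
$$

Put $B_t=\{y\in D\colon|t-\varphi(y)|\le2\sigma\}$. The events $\{\xi\le\mu/8\}$ and $\{\xi>8\mu\}$
each have probability at most $1/8$. Hence Chebyshev's inequality gives
$$
\int_{\mu/8}^{8\mu}P^D_t(x,B_t)\,dt\ge\frac\mu2,\qquad
\int_0^\infty P^D_{t+5\sigma}(x,B_t)\,dt\le\mu\,\PP\bigl(|\xi-\varphi(Y)|\ge3\sigma\bigr)\le\frac\mu9 .
$$
By \eqref{lipD}, the two integrands differ by at most $5M\sigma/t$. Therefore
$\mu/2-\mu/9\le5M\sigma\ln64$. This gives $\mu\le54M\sigma$, that is, $\lambda\mu\le5832M^2$.
\end{proof}

\begin{remark}
Condition \eqref{tree} is not necessary for general reversible chains. Let $L$ generate the simple
random walk on the $3$-regular tree. The chain generated by $-(-L)^{1/2}$ is conservative, and its
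semigroup is bounded analytic (see \cite[Ch.~IX, \S11]{Yos}). Its Dirichlet eigenvalues are bounded
away from zero, while its mean exit times from finite sets are unbounded.
\end{remark}

\begin{remark}\label{remritt}
A power-bounded operator $\Pi$ is called a Ritt operator if $\sup_nn\|\Pi^{n+1}-\Pi^n\|<\infty$.
This is equivalent to the following two properties together: the semigroup $e^{t(\Pi-I)}$ is
bounded analytic, and $1$ is the only possible point of the spectrum of $\Pi$ on the unit circle
(see \cite{NZ}, \cite{Blu}). The second property holds for every Markov matrix with
$\inf_x\Pi(x,x)>0$. Such a matrix is therefore a Ritt operator on bounded functions exactly when the
chain generated by $\Pi-I$ satisfies \eqref{main}. On a tree this is equivalent to \eqref{tree}.
\end{remark}

\section{Stability and instability of analyticity}

Conditions (f) and (g) of Theorem~\ref{thmain} are equivalent, so the ratio $\Lambda$ of the ends of
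the time window does not matter. This is what makes analyticity stable under time changes.

Let $a$ be a Borel function on $E$ with $N^{-1}\le a\le N$, and put $a=1$ at the cemetery point. Set
$$
A_t=\int_0^t\frac{ds}{a(X_s)},\qquad Y_t=X_{A^{-1}(t)} .
$$
Then $Y$ is a Borel right process with the same admissible sets as $X$ (see \cite[\S65]{Sharpe}).
If $X$ is generated by $L$, then $Y$ is generated by $aL$.

\begin{theorem}\label{thtime}
The semigroup of $Y$ is $T$-analytic if and only if the semigroup of $X$ is $T$-analytic.
\end{theorem}

\begin{proof}
The exit time of $Y$ from $D$ is $\tau^Y_D=A_{\tau_D}$, and it lies between $\tau_D/N$ and $N\tau_D$.
Hence
$$
\PP_x(t\le\tau^Y_D\le2t)\le\PP_x(t/N\le\tau_D\le2Nt).
$$
So condition (f) for $X$, with $\Lambda=2N^2$, implies condition (g) for $Y$.
Since $X$ is in turn a time change of $Y$, the converse also holds.
\end{proof}

Condition (e) gives a second stability result, in which the perturbation need not be small.

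\begin{proposition}\label{propcouple}
Let $X$ and $X'$ be Borel right processes on $E$. Suppose that they have the same admissible sets or
that $X'$ satisfies {\bf F}. Suppose also that there are $t_0,c>0$ such that, from every common
starting point, the processes can be coupled so as to coincide on $[0,t_0]$ with probability at least
$c$. If the semigroup of $X$ is analytic, then so is that of $X'$.
\end{proposition}

\begin{proof}
Let $T=t_0/3$, $t\le T$ and $1<\Lambda\le2$. Let $D$ be admissible in the first case and open in the
second. By the coupling and by condition (e) for $X$,
$$
\PP'_x(t\le\tau_D\le\Lambda t)\le1-c+C\ln\Lambda .
$$
For $\Lambda$ close to $1$ this is condition (g) for $X'$.
\end{proof}

We now show that a bounded change of the Dirichlet form, unlike a bounded change of the speed
measure, can destroy analyticity. The examples exploit the fact that such a change can alter the
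typical paths. This mechanism was used by Lyons \cite{Lyons} for the Liouville property and by Ding
and Peres \cite{DP} for mixing times.

As in \cite[\S4]{Per}, we work on the quadrant $\Omega=(1,\infty)^2$. For a smooth function
$\beta=\beta(y)$ with $|\beta|\le1/2$ set
$$
A_\beta(x,y)=e^y\begin{pmatrix}16x^2&4\beta(y)x\\4\beta(y)x&1\end{pmatrix}.
$$
On $\Omega$ we have
$$
I\le\tfrac12A_0\le A_\beta\le\tfrac32A_0 .
$$
Let $P^\beta_t$ be the semigroup associated with the closure of the form
$\int_\Omega\langle A_\beta\nabla u,\nabla u\rangle\,dx\,dy$ on $C_0^\infty(\Omega)$.
It is the semigroup of the minimal diffusion generated by ${\rm div}(A_\beta\nabla)$, and
Remark~\ref{remsym} applies to it.

\begin{theorem}\label{thinst}
The semigroup $P^0_t$ is bounded analytic in $L^1(\Omega)$. There is a smooth function $\beta$ with
$|\beta|\le1/2$ such that $P^\beta_t$ is not analytic in $L^1(\Omega)$.
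\end{theorem}

\begin{proof}
In the coordinates $(r,y)$, where $r=\frac14\ln x$, the operator ${\rm div}(A_\beta\nabla)$ equals
$e^y\mathcal{L}_\beta$ with
$$
\mathcal{L}_\beta=\partial_r^2+2\beta\,\partial_r\partial_y+\partial_y^2
+(4+\beta+\beta')\,\partial_r+(1+4\beta)\,\partial_y .
$$

Let $Z$ be the minimal diffusion generated by $e^y\mathcal{L}_0$ on the whole plane.
By condition (d), the first assertion follows once we verify (g) for $Z$ with $T=\infty$ and open sets.
A translation of the plane only multiplies the generator by a constant, so we may start $Z$ at the
origin. The process $Z$ is a time change of a Brownian motion $(r_s,y_s)$ with drift $(4,1)$.
Its lifetime $\zeta=\int_0^\infty e^{-y_s}\,ds$ is finite almost surely. Choose $t_0$ with
$\PP_0(\zeta\ge t_0)\le1/2$. For $t\ge t_0$, inequality \eqref{window} holds with $\varepsilon=1/2$
and any $\Lambda$.

Now let $t\le t_0$. Let $Z'$ be generated by $a\mathcal{L}_0$, where
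$a(y)=\exp(\max(-1,\min(y,1)))$. The Gaussian semigroup of $\mathcal{L}_0$ is analytic, so by
Theorem~\ref{thtime} the semigroup of $Z'$ is analytic too. The processes $Z$ and $Z'$ can be coupled
so as to coincide until they leave the strip $\{|y|<1\}$. With some probability $c>0$ this happens
after time $2t_0$. By condition (e) for $Z'$, with $T=t_0$, we obtain for $1<\Lambda\le2$ and every
open set $D\ni0$
$$
\PP_0(t\le\tau_D\le\Lambda t)\le1-c+C\ln\Lambda .
$$
Taking $\Lambda$ close to $1$ completes the proof of the first assertion.

For the second, let $\beta_*(y)=-\frac12\tanh y$, and let $(r_s,y_s)$ be the diffusion generated by
$\mathcal{L}_{\beta_*}$ on the plane, started at the origin. Its second coordinate is itself a diffusion,
with generator $\partial_y^2+(1-2\tanh y)\partial_y$. This diffusion is positive recurrent, and its
invariant density is proportional to $e^y/\cosh^2y$. The function $e^{-y}$ is integrable with respect
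to this density. The drift of the first coordinate is a bounded function of $y$ and is at least $3$.
By the ergodic theorem, almost surely
$$
\frac{r_s}s\to c_1,\qquad \frac1s\int_0^se^{-y_u}\,du\to c_2\qquad\hbox{as } s\to\infty,
$$
where $c_1$ and $c_2$ are positive constants. Hence, for the diffusion generated by
$e^y\mathcal{L}_{\beta_*}$, the exit time from the strip $\{|r|<n\}$ divided by $n$ tends almost surely
to $c_2/c_1$ as $n\to\infty$. Truncating the strip in the $y$-direction, we find for every $k$ a
bounded open rectangle $Q_k\ni0$ and a number $t_k>0$ such that this diffusion satisfies
$$
\PP_0(t_k\le\tau_{Q_k}\le2t_k)\ge1-1/k .
$$

Choose points $(r_k,y_k)$ with $e^{-y_k}t_k\le1$ so that the closures of the rectangles
$Q_k+(r_k,y_k)$ lie in $\{r>0,\ y>1\}$. We also arrange that their projections $J_k$ on the $y$-axis
are pairwise disjoint and escape to infinity. Let $\beta$ be a smooth function with $|\beta|\le1/2$
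and $\beta(y)=\beta_*(y-y_k)$ on $J_k$. On the $k$th rectangle, $e^y\mathcal{L}_\beta$ is $e^{y_k}$
times a translate of $e^y\mathcal{L}_{\beta_*}$. So, starting from $(r_k,y_k)$, the process leaves this
rectangle during the time interval $[e^{-y_k}t_k,\,2e^{-y_k}t_k]$ with probability at least $1-1/k$.
Thus condition (f) fails for $T=1$ and $\Lambda=2$.
\end{proof}

The same instability occurs for the Ritt property, already on a tree.

\begin{example}
Consider the rooted binary tree with root $o$. Denote the children of a vertex $v$ by $v^+$ and $v^-$,
and its generation by $|v|$. Define
$$
S(o)=0,\qquad S(v^+)=S(v)+1,\qquad S(v^-)=\max(S(v)-1,0).
$$
Put $m(v)=8^{|v|}2^{S(v)}$, and give the edge from $v$ to $v^\pm$ the conductance $8^{|v|+1}w^\pm$.
Let $L_1$ and $L_2$ be the $m$-symmetric generators corresponding to $(w^+,w^-)=(8,1)$ and
$(w^+,w^-)=(1,8)$. Their Dirichlet forms agree within a factor of $8$. Then $I+L_1/160$ is a Ritt
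operator in $\ell^1(m)$, and $I+L_2/160$ is not.
\end{example}

\begin{proof}
The jump rate from $v$ to $v^\pm$ is $8w^\pm2^{-S(v)}$. The rate to the parent is at most
$8\cdot2^{-S(v)}$, and the total rate is at most $80\cdot2^{-S(v)}$. The values of $S$ at adjacent
vertices differ by at most $1$. By Remark~\ref{remritt} it suffices to examine \eqref{tree}.

For the first chain, $L_12^S\ge64-4-4=56$. If $D$ is finite and $k=\max_DS$, it follows that
$\EE_x\tau_D\le2^{k+1}/56$. Testing the Rayleigh quotient with the indicator of a vertex of $D$ where
$S=k$ gives $\lambda_1(D)\le80\cdot2^{-k}$. So \eqref{tree} holds.

For the second chain, the function $\psi(v)=2^{-|v|}$ satisfies $L_2\psi\le-28\cdot2^{-S}\psi$.
Hence $\lambda_1(D)\ge28\cdot2^{-k}$ for every finite $D\subset\{S\le k\}$. Moreover, $L_23^S\le0$
where $S\ge1$, and $L_23^S\le32$ where $S=0$. So the mean exit time from $\{S\le k\}$, starting at $o$,
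is at least $(3^{k+1}-1)/32$. Exhausting the component of $o$ by finite subtrees, we see that the
supremum in \eqref{tree} is at least a constant multiple of $(3/2)^k$ for every $k$.
\end{proof}

It remains open whether the optimal angle of analyticity has a description in terms of exit times.
We also have not decided whether the condition of Theorem~\ref{thprod}, with $T=\infty$, is necessary
for bounded analyticity of the heat semigroup on a manifold of bounded geometry.

\end{document}
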